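\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amsfonts}

\begin{document}

\begin{center}
{\bf \Large Newton triangles and embeddings of plane curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
\noindent Consider a polynomial over a field of characteristic $0$ whose Newton polygon is the triangle with vertices $(0,0)$, $(n,0)$, $(0,m)$, where neither of $m,n$ divides the other. Shpilrain and Yu proved that two such polynomials of different degrees are never related by an automorphism. We give a short proof that uses only the chain rule and the action of $x\,\partial/\partial x$ on monomials. It needs neither peak reduction nor the theorem of Jung and van der Kulk. The same argument shows that no substitution with nonzero Jacobian, invertible or not, lowers the degree of such a polynomial.
\end{abstract}

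\bigskip
\noindent {\bf 1. Introduction}
\bigskip

Throughout, $K$ is a field of characteristic $0$, and automorphisms of $K[x,y]$ are $K$-algebra automorphisms. For positive integers $n,m$, we say that $p\in K[x,y]$ has {\it type} $(n,m)$ if
$$p(x,y)=ax^n+by^m+\sum_{im+jn\le mn}c_{ij}x^iy^j,\qquad ab\ne 0,$$
where $i,j\ge 0$ and the sum omits $x^n$ and $y^m$. Such a polynomial has degree $\max(m,n)$. Our purpose is to give a direct proof of the main theorem of Shpilrain and Yu \cite[Theorem 1.1]{SY}:
\medskip

\noindent {\bf Theorem 1.1.} Let $p$ have type $(n,m)$ and $q$ have type $(r,s)$, where neither of $m,n$ divides the other, and neither of $r,s$ divides the other. If $\max(m,n)\ne\max(r,s)$, then $q$ is not the image of $p$ under an automorphism of $K[x,y]$.
\medskip

We obtain it from a stronger statement, in which invertibility plays no role. Write $J(f,g)=f_xg_y-f_yg_x$.
\medskip

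\noindent {\bf Proposition 1.2.} Let $p$ have type $(n,m)$, where neither of $m,n$ divides the other. If $f,g\in K[x,y]$ and $J(f,g)\ne 0$, then $\deg p(f,g)\ge\max(m,n)$.
\medskip

The wording in \cite{SY} differs from ours in two ways. First, the sums there are restricted to $i,j>0$, which we do not need. Second, $a,b$ are only said to be ``not both zero'', and likewise the coefficients $A,B$ of $x^r,y^s$ in $q$. This cannot be taken literally: the automorphism $x\to x$, $y\to y-x^2+x^3$ takes $x^3+xy$ to $x^4+xy$, which would be a counterexample with $(n,m)=(3,2)$, $(r,s)=(4,3)$ and $b=B=0$. However, the literal statement can fail only when both products $ab$ and $AB$ vanish. Indeed, if $ab\ne 0$ and $AB=0$, say, then the restriction $i,j>0$ makes $q$ divisible by $x$ or by $y$, and we have the following
\medskip

\noindent {\bf Corollary 1.3.} If $p$ is as in Proposition 1.2, then no automorphic image of $p$ is divisible by $x$ or by $y$.
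\medskip

For completeness, we also include the application of Theorem 1.1 to plane curves \cite[Theorem 1.4]{SY}.
\medskip

\noindent {\bf Corollary 1.4.} Given $k\ge 2$, there are $k$ isomorphic irreducible curves in ${\mathbf C}^2$, with one place at infinity, no two of which are related by an automorphism of ${\mathbf C}^2$.
\medskip

The proof of Theorem 1.1 in \cite{SY} factors an automorphism into elementary and linear ones by the theorem of Jung and van der Kulk \cite{Jung,Kulk}. It then follows the Newton polygon along the factorization and applies peak reduction to pairs of one-variable polynomials. The same factorization underlies the later results on equivalence of arbitrary polynomials, due to Wightwick \cite{W} (see also \cite{NW}) and to Makar-Limanov, Shpilrain and Yu \cite{MSY}.

A quicker route is to quote the theorem of Jung and van der Kulk in the form that, for an automorphism $(f,g)$, one of $\deg f$, $\deg g$ divides the other. This rules out case (b) of Section 3 and leaves only the trivial case (a), so the whole difficulty is then in the quoted result. Short proofs of that result use locally nilpotent derivations (Rentschler; see \cite{Dicks}), Newton polygons \cite{GGV}, or the inequality of Shestakov and Umirbaev \cite[Theorem 3]{SU}.

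The proofs of this inequality by V\'en\'ereau \cite{V} and Kuroda \cite{Ku} are the work closest to ours (see \cite{MY} for another proof). The chain rule estimate in our Lemma 2.1 is taken from \cite{SU,V,Ku}, and our inequality (2) is a special case of the one in \cite{SU}. Thus Proposition 1.2 could also be deduced from those papers, and what we contribute is a simpler argument.
\smallskip

We end the Introduction by describing the simplification. The problem is to control cancellation among the terms of $p(f,g)$ of highest degree. In \cite{V,Ku} this is done by passing to the leading forms of $f$ and $g$, finding the degree of the minimal relation between them, and following the multiplicity of that relation under differentiation. Here we do not examine the cancellation at all. Instead, we {\it delete} all but one of the competing monomials of $p$, using operators $x\,\partial/\partial x-c$. Each deletion raises the degree after substitution by a bounded amount, and the surviving monomial has nothing to cancel with. Deleting monomials by differentiation is itself an old device, familiar from Laguerre's proof of Descartes' rule of signs and from Haj\'os' lemma on multiple roots of sparse polynomials.

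\bigskip
\noindent {\bf 2. Deleting monomials}
\bigskip

Fix $f,g\in K[x,y]$ with $J(f,g)\ne 0$, and put $d=\deg f$, $e=\deg g$. Neither polynomial is constant, so $d,e\ge 1$. For $u\in K[x,y]$, put
$$\delta(u)=\deg u(f,g),$$
where $\deg 0=-\infty$. Let $\theta=x\,\partial/\partial x$. For $c\in K$, the operator $\theta-c$ multiplies $x^iy^j$ by $i-c$. So it deletes the monomials with $i=c$, keeps all others up to nonzero factors, and creates no new ones.
\medskip

\noindent {\bf Lemma 2.1.} For all $u\in K[x,y]$ and $c\in K$,
$$\delta((\theta-c)u)\le\delta(u)+d+e-2.$$

\noindent {\bf Proof.} By the chain rule,
$$u_x(f,g)\cdot J(f,g)=J(u(f,g),\,g).$$
The right hand side has degree at most $\delta(u)+e-2$. As $J(f,g)$ is a nonzero polynomial, we get $\delta(u_x)\le\delta(u)+e-2$, whence $\delta(xu_x)\le\delta(u)+d+e-2$. The same bound holds for $\delta(cu)$, because $d+e\ge 2$. $\Box$

\bigskip
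\noindent {\bf 3. Proof of Theorem 1.1}
\bigskip

\noindent {\bf Proof of Proposition 1.2.} By symmetry, we may assume $n>m$. Every monomial $x^iy^j$ of $p$ satisfies
\begin{equation}
\delta(x^iy^j)=\frac in\cdot nd+\frac jm\cdot me,\qquad \frac in+\frac jm\le 1.
\end{equation}
There are two cases.
\smallskip

\noindent {\bf (a)} $nd\ne me$. By (1), one of $x^n,y^m$ has strictly larger $\delta$ than every other monomial of $p$. Hence $\delta(p)=\max(nd,me)\ge n$.
\smallskip

\noindent {\bf (b)} $nd=me$. Let $h=\gcd(m,n)$. By (1), every monomial of $p$ has $\delta\le me$, with equality exactly when $im+jn=mn$. This equation forces $n\mid im$, that is, $i=kn/h$ for an integer $k$ with $0\le k\le h$. Therefore, in
$$P=\prod_{k=0}^{h-1}\Bigl(\theta-\frac{kn}{h}\Bigr)\,p$$
the only monomial with $\delta=me$ is $x^n$. It does occur, since its coefficient is $a\,h!\,(n/h)^h\ne 0$. Thus $\delta(P)=me$, and Lemma 2.1, applied $h$ times, gives
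\begin{equation}
\delta(p)\ \ge\ me-h(d+e-2)\ =\ (m-2h)e+h(e-d)+2h.
\end{equation}
Since $m$ does not divide $n$, we have $m\ge 2h$. Since $nd=me$, we have $d=tm/h$ and $e=tn/h$ for an integer $t\ge 1$, so $h(e-d)=t(n-m)\ge n-m$. Now (2) yields
$$\delta(p)\ \ge\ (m-2h)+(n-m)+2h\ =\ n. \qquad\Box$$

\noindent {\bf Proof of Theorem 1.1.} Suppose $\alpha(p)=q$ for an automorphism $\alpha$. Then $q=p(f,g)$ with $f=\alpha(x)$, $g=\alpha(y)$. Since $\alpha$ is invertible, the chain rule gives $J(f,g)\ne 0$. By Proposition 1.2, $\max(r,s)=\deg q\ge\max(m,n)$. The same argument for $q$ and $\alpha^{-1}$ gives the opposite inequality, so the two maxima are equal, contrary to the hypothesis. $\Box$

\bigskip
\noindent {\bf 4. Factors and embeddings of curves}
\bigskip

\noindent {\bf Proof of Corollary 1.3.} Suppose $x$ or $y$ divides $\alpha(p)$ for an automorphism $\alpha$. Then $p$ has a nonconstant factor $u$ with $\deg\alpha(u)=1$. Give $x$ weight $m$ and $y$ weight $n$, and let $\bar p$, $\bar u$ be the components of highest weight. Then $\bar u$ divides $\bar p$. Since $\bar p$ contains $x^n$ and $y^m$, neither $x$ nor $y$ divides $\bar u$. Hence $\bar u$ contains monomials $x^{n'}$ and $y^{m'}$, and $n'm=m'n>0$ is the highest weight in $u$. This means that $u$ has type $(n',m')$. As $n'/m'=n/m$, neither of $m',n'$ divides the other. Proposition 1.2 now gives $\deg\alpha(u)\ge\max(m',n')>1$, a contradiction. $\Box$
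\medskip

\noindent {\bf Proof of Corollary 1.4.} We use the construction of \cite{SY}, with powers of $2$ in place of products of distinct primes. Take an odd $N>2^k$, and put
$$f_i=y-\bigl(x^N-y^{2^{k-i}}\bigr)^{2^i},\qquad 0\le i<k.$$
In the algebra
$${\mathbf C}[x,y,z]/\langle\, z-x^N+y^{2^{k-i}},\ y-z^{2^i}\,\rangle,$$
eliminating $z$ leaves the relation $f_i(x,y)=0$, while eliminating $y$ leaves $f_0(x,z)=0$. So the algebras ${\mathbf C}[x,y]/\langle f_i\rangle$ are all isomorphic.

The polynomial $f_0=y+y^{2^k}-x^N$ is irreducible by Eisenstein's criterion at $y$, and hence every $f_i$ is irreducible. At a place at infinity of $\{f_0=0\}$, the valuation $v$ satisfies $Nv(x)=2^kv(y)<0$, so $N$ divides $v(y)$. As $y$ is a function of degree $N$ on this curve, there is only one such place.

An automorphism relating two of the curves would take some $f_i$ to a nonzero scalar multiple of $f_j$ with $j\ne i$. But $f_i$ has type $(2^iN,2^k)$, neither of these two numbers divides the other, and their maximum $2^iN$ is different for different $i$. This contradicts Theorem 1.1. $\Box$

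\end{document}
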